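\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\gg{\mathfrak{g}}
\def\GG{\mathfrak{G}}
\def\hh{\mathfrak{h}}
\def\kk{\mathfrak{k}}
\def\mm{\mathfrak{m}}
\def\uu{\mathfrak{u}}
\def\fl{\mathfrak{l}}
\def\fs{\mathfrak{s}}
\def\fa{\mathfrak{a}}
\def\A{\mathcal{A}}
\def\cc{\mathbf{c}}
\def\eps{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Coind}{Coind}

\begin{document}
\title[Poisson Modules over Quadratic Lie Superalgebras]{Poisson Modules over Quadratic Lie Superalgebras and Their Deformations}
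\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

This paper determines the faithful simple Poisson modules over all finite-dimensional quadratic Lie superalgebras, with no semisimplicity assumption on the algebra. They turn out to be exactly the modules whose braided symmetric algebra is flat. We also show that symmetrizable Kac--Moody algebras and superalgebras contribute no further highest weight examples.

We work over $\CC$. A Lie superalgebra $\gg$ is \emph{quadratic} if it carries an even, supersymmetric, nondegenerate invariant form. Let $t\in\gg\otimes\gg$ be the Casimir element and put $\cc=[t_{12},t_{23}]$. Following Zwicknagl \cite{Z}, call a $\gg$-module $V$ \emph{Poisson} if $\cc(\Lambda^3V)=0$. If $r$ is a classical $r$-matrix with symmetric part $t$, this is the Jacobi identity for the bracket on $S(V)$ defined by the skew part of $r$. Call $V$ \emph{flat} if its braided symmetric algebra $S_\sigma(V)$ has the Hilbert series of $S(V)$ (see \cite{BZ} and Section \ref{se:flat}). Two pairs $(V,t)$ are \emph{equivalent} if they are related by isomorphisms, parity change, and substitutions $t\mapsto\alpha t+\beta$ with $\alpha\in\CC^*$, $\beta\in\CC$. We write $P$ for the flip of a tensor square.

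\begin{maintheorem}\label{th:main}
Let $\gg$ be a finite-dimensional quadratic Lie superalgebra and $V$ a faithful simple $\gg$-module with $1<\dim V<\infty$. The following conditions are equivalent.

\noindent(a) $V$ is Poisson.

\noindent(b) $V^*$ is Poisson.

\noindent(c) $V$ is flat.

\noindent(d) $t$ acts by a scalar on $\Lambda^2V$ or on $S^2V$.

\noindent(e) $(V,t)$ is equivalent to the $\GG_0$-module $\GG_1$, where $\GG=\GG_{-1}\oplus\GG_0\oplus\GG_1$ is a graded simple quadratic Lie superalgebra whose form has degree zero.

\noindent(f) $(V,t)$ is equivalent to one of the following, where $W,W',W''$ are superspaces:

(i) $W'\otimes W''$ with $t=P'+P''$;

(ii) the $gl(W)$-module $\Lambda^2W$;

(iii) the natural module of $osp(m|2n)$;

(iv) a half-spin module of $so(10)$, or a $27$-dimensional module of $E_6$;

(v) a four-dimensional simple $sl(2|1)$-module;

(vi) the $(6|4)$-dimensional $osp(2|4)$-module occurring in $F(4)$;

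(vii) the Grassmann algebra $\A_k$ on $2k\ge4$ generators, with the operator $\theta$ of Section \ref{se:ham}.
\end{maintheorem}

Our second result removes the assumption that $V$ is finite-dimensional.

\begin{maintheorem}\label{th:infinite}
(a) Every faithful simple Poisson module over a finite-dimensional quadratic Lie superalgebra is finite-dimensional.

\noindent(b) Let $\gg$ be the contragredient Lie superalgebra of any symmetric complex matrix, with any parities, and let $\lambda$ be any weight. If the simple highest weight module $L(\lambda)$ is Poisson, then it is finite-dimensional. It is then one-dimensional or equivalent to a member of the list above.
\end{maintheorem}

Zwicknagl \cite{Z} classified the finite-dimensional simple Poisson modules over semisimple Lie algebras and proved that they are the flat ones. His proof goes type by type and uses computer calculations. In that setting, Section \ref{se:flat} and Proposition \ref{pr:contra} prove (a)$\Leftrightarrow$(c)$\Leftrightarrow$(d) without any classification. The natural module of $sp(2n)$, an exception in \cite{Z}, now follows the rule: after parity change it is an abelian radical in $osp(2|2n)$. Two phenomena have no counterpart in \cite{Z}. The modules (v) are a continuous family of flat simple modules over one simple algebra. In (vii) the algebra has a large abelian ideal and no Cartan matrix.

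Flatness for irreducible flag manifolds is also due to Heckenberger and Kolb \cite{HK}, and for the natural module of quantum $gl(m|n)$ see \cite{Zh}. Further results for ordinary semisimple Lie algebras are in \cite{CT,AK}. The passage between (d), (e) and (f) is known Jordan theory: it combines the Faulkner construction \cite{Fa,AO} with the classification of simple Jordan superpairs \cite{K2,Kr}. The main new point is that the Jacobi identity, which is quadratic in $t$, forces the linear condition (d).

Section \ref{se:poisson} collects general properties of Poisson modules. Section \ref{se:flat} proves (d)$\Rightarrow$(c)$\Rightarrow$(a), and Section \ref{se:rad} proves (d)$\Leftrightarrow$(e)$\Leftrightarrow$(f). The longest step, that (a) or (b) implies (d), is postponed to Section \ref{se:proof}, which also proves Theorem \ref{th:infinite}. Section \ref{se:open} shows that Theorem \ref{th:main} fails without faithfulness or without simplicity, and states what remains open.

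\section{Poisson Modules over Lie Superalgebras}\label{se:poisson}

\subsection{Casimir Spaces}
All subspaces are $\ZZ_2$-graded, and symmetric and exterior powers are taken in the super sense. Multilinear formulas are written for even arguments. As usual, an odd argument is first multiplied by an auxiliary odd scalar.

\begin{definition}
A Casimir space is a finite-dimensional superspace $V$ with an even operator $t$ on $V\otimes V$ such that $PtP=t$ and $[t_{12},t_{13}+t_{23}]=0$. Its support is the smallest subspace $\gg_t\subset\End V$ with $t\in\gg_t\otimes\gg_t$. It is irreducible if $V$ has no $\gg_t$-stable subspaces except $0$ and $V$.
\end{definition}

The second relation says that $t$ is $\gg_t$-invariant. Hence $\gg_t$ is a quadratic Lie superalgebra with Casimir element $t$. Thus the modules of Theorem \ref{th:main} are the irreducible Casimir spaces of dimension $>1$. Adding a scalar to $t$ changes neither $\cc$ nor $\gg_t+\CC1$.

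For a module $V$ over a quadratic $\gg$, define the Faulkner map $D:V\otimes V^*\to\gg$ by $(D(u,\xi),x)=\langle\xi,xu\rangle$. It is $\gg$-equivariant, and
\begin{equation}\label{eq:D}
\begin{gathered}
(\xi\otimes1)\,t(u\otimes w)=D(u,\xi)w,\\
\langle\xi\otimes\eta\otimes\zeta,\cc(u\otimes v\otimes w)\rangle=-\big([D(u,\xi),D(v,\eta)],D(w,\zeta)\big).
\end{gathered}
\end{equation}

Put $S^3_+V=S^3V$ and $S^3_-V=\Lambda^3V$, with projectors $\pi_\pm$. For $\eps=\pm$ let $(J_\eps)$ be the condition $\cc\pi_\eps=0$, so that $(J_-)$ is the Poisson property. Conjugation by a permutation multiplies $\cc$ by its sign. With $t^\pm=\frac12t(1\pm P)$ we therefore have
\begin{equation}\label{eq:bilinear}
\cc\pi_\eps=\pi_{-\eps}\cc=\pi_{-\eps}\big(t^{-\eps}_{12}t^{\eps}_{23}-t^{-\eps}_{23}t^{\eps}_{12}\big)\pi_\eps .
\end{equation}
We write $\rho=P_{12}P_{23}$.

\begin{lemma}\label{le:basic}
(a) Parity change and duality each interchange $(J_+)$ and $(J_-)$.

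\noindent(b) If $t$ is scalar on $S^2V$ or on $\Lambda^2V$, then $(J_+)$ and $(J_-)$ hold.

\noindent(c) If $(J_+)$ and $(J_-)$ hold, then
\begin{equation}\label{eq:cyclic}
[D(u,\xi),D(v,\eta)]w+[D(v,\xi),D(w,\eta)]u+[D(w,\xi),D(u,\eta)]v=0 .
\end{equation}

\noindent(d) Let $\gg$ and $V$ be graded by an abelian group, with the form of degree zero. Then $(J_\eps)$ passes to every $\gg_0$-subquotient of a homogeneous component of $V$.
\end{lemma}

\begin{proof}
Parity change interchanges the two cubes, and transposing \eqref{eq:bilinear} gives the rest of (a). For (b), subtract the scalar and use \eqref{eq:bilinear}. Part (c) is the identity $\cc(1+\rho+\rho^2)=0$ rewritten by \eqref{eq:D}. Part (d) follows from \eqref{eq:D}, since $D(V_j,V_j^*)\subset\gg_0$.
\end{proof}

\begin{lemma}\label{le:borel}
Let $M$ be a finite-dimensional simple module over $\kk+\CC d$, where $\kk$ is an ideal and $d$ is even. Then $M$ is simple over $\kk$.
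\end{lemma}

\begin{proof}
The $\kk$-submodules of a given dimension form a projective variety. The Zariski closure of $\exp(\CC d)$ is a connected abelian group acting on it. If the variety is nonempty, Borel's theorem gives a fixed point, which is a $d$-stable submodule.
\end{proof}

In particular, for $\dim W\ge2$ the simple $gl(W)$-modules $S^2W$ and $\Lambda^2W$ are simple over $sl(W)$.

\subsection{Tensor Products}
Part (a) of the next result adapts the tensor product theorem of \cite{Z}.

\begin{proposition}\label{pr:tensor}
Let $(V',t')$ and $(V'',t'')$ be nonzero Casimir spaces such that $(V'\otimes V'',t'+t'')$ satisfies $(J_\eps)$.

\noindent(a) Each factor satisfies $(J_+)$ or $(J_-)$.

\noindent(b) If $V'=\CC^{1|1}$, $t'=b(1-P')$ with $b\ne0$, and $\dim V''\ge2$, then $t''=\pm bP''+\mathrm{const}$.
\end{proposition}

\begin{proof}
We have $\cc=\cc'+\cc''$. For $x\in S^3_{\eps'}V'$ and $y\in S^3_{\eps\eps'}V''$, the two terms of $\cc'x\otimes y+x\otimes\cc''y=0$ lie in independent subspaces. So $V''$ satisfies $(J_{\eps\eps'})$ whenever $S^3_{\eps'}V'\ne0$. This proves (a).

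In (b) both cubes of $V'$ are nonzero, so $\cc''$ kills the $\rho$-invariant vectors. Let $\rho y=\zeta y$, where $\zeta$ is a primitive cube root of unity. Choose $0\ne x\in V'^{\otimes3}$ with $\rho x=\zeta^{-1}x$. Then $\cc$ kills $(1+\eps P_{12})(x\otimes y)$. The two summands lie in different eigenspaces of $\rho\otimes1$, which commutes with $\cc$, so $\cc(x\otimes y)=0$. Since $\cc'=b^2(\rho-\rho^{-1})$, we conclude that $\cc''=b^2(\rho-\rho^{-1})$.

The tensor $\rho-\rho^{-1}$ is the element $\cc$ of $gl(V'')$, so its legs span $sl(V'')$. Hence $\gg_{t''}\supset sl(V'')$, and $t''$ is scalar on both squares. Thus $t''=b''P''+\mathrm{const}$, and $b''^2=b^2$.
\end{proof}

\subsection{Hamiltonian Casimir Spaces}\label{se:ham}
Let $\A_k$ be the Grassmann algebra on $p_1,q_1,\dots,p_k,q_k$, with the Poisson bracket $\{p_i,q_j\}=\delta_{ij}$, $\{p_i,p_j\}=\{q_i,q_j\}=0$. Put $\delta=p_1q_1\cdots p_kq_k$ and let $\int f$ be the coefficient of $\delta$ in $f$. With the form $\int fg$, this is the quadratic Lie superalgebra $po(2k)$. Its Casimir element $\Delta=\sum e_i\otimes e^i$ is the delta function of the diagonal. Define
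$$\theta=\{\Delta,\cdot\}\in\End(\A_k\otimes\A_k).$$

Write $f^{(j)}$ for $f$ placed in the $j$-th tensor factor. Invariance of $\Delta$ gives $\theta(f^{(1)}+f^{(2)})=0$ and $\{\Delta_{12},\Delta_{13}+\Delta_{23}\}=0$. The elements $f^{(1)}+f^{(2)}$ generate the algebra $S^2\A_k$. So $(\A_k,\theta)$ is a Casimir space and $\theta(S^2\A_k)=0$. Its support is spanned by the Hamiltonian vector fields and the multiplications by functions of integral zero, so it is irreducible.

\begin{proposition}\label{pr:ham}
Let $W\ne0$, and let $(\A_k\otimes W,\theta+F)$ be a Casimir space satisfying $(J_\eps)$, where $F$ is $\A_k^{\otimes2}$-linear.

\noindent(a) If $\dim W=1$, then $F$ is a scalar.

\noindent(b) If $k\ge2$, then $\dim W=1$.
\end{proposition}

\begin{proof}
We have $\cc=\kappa+C$, where $\kappa=[\theta_{12},\theta_{23}]$ is a derivation of $\A_k^{\otimes3}$ and $C$ is $\A_k^{\otimes3}$-linear. After a parity change, $W$ contains an even vector $u\ne0$.

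(a) Here $F\in S^2\A_k$ and $C=\theta_{12}(F_{23})-\theta_{23}(F_{12})\in\Lambda^3\A_k$. By Lemma \ref{le:basic}(b), $\kappa$ kills both cubes, so $C\cdot S^3_\eps\A_k=0$. This forces $C=0$. Indeed, $1\in S^3\A_k$, and the integration pairing is permutation invariant, hence nondegenerate on $\Lambda^3\A_k$.

Put $G=\theta_{12}(F_{23})$. The equation $C=0$ says $P_{13}G=G$, while $\theta_{12}(F_{13}+F_{23})=0$ says $P_{12}G=-G$. Since $(P_{12}P_{13})^3=1$, we get $G=0$. So the legs of $F$ are Poisson central, that is, constant.

(b) Suppose that $u'\in W$ is independent of $u$. Fix $l\in\A_k$. Put $E=1$ if $\eps=+$ and $E=l^{(2)}-l^{(3)}$ if $\eps=-$. For all $f\in\A_k$, the operator $\cc$ kills
$$(1+\rho+\rho^2)\big(f^{(1)}E\;u'\otimes u\otimes u\big).$$
Taking the coefficient of $u'\otimes u\otimes u$ gives
$$E\,\kappa(f^{(1)})=A_1f^{(1)}+A_2f^{(2)}+A_3f^{(3)},$$
where the $A_j\in\A_k^{\otimes3}$ do not depend on $f$. Extend both sides linearly over $\A_k^{\otimes3}$, and substitute $f=(x-x^{(1)})(y-y^{(2)})(z-z^{(3)})$ with $x,y,z\in\A_k$. The right side vanishes. For either sign we obtain
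\begin{equation}\label{eq:syz}
\kappa(x^{(1)})\,(l^{(2)}-l^{(3)})(y^{(1)}-y^{(2)})(z^{(1)}-z^{(3)})=0 .
\end{equation}

The integral of $\kappa(x^{(1)})$ against $a\otimes b\otimes c$ is $-\int a\{\{b,c\},x\}$. Inserting the factor $l^{(2)}-l^{(3)}$ turns it into $-\int a\{\{l,bc\},x\}$. The other two factors turn it into
$$-\int abc\,\big(\{l,y\}\{z,x\}+\{l,z\}\{y,x\}\big).$$
For $(l,y,z,x)=(p_1,q_1,p_2,q_2)$ this is $\pm\int abc$, which contradicts \eqref{eq:syz}.
\end{proof}

\section{Braided Symmetric Algebras}\label{se:flat}

Fix a Drinfeld associator $\Phi(X,Y)=\exp(\frac1{24}[X,Y]+\cdots)$ \cite{Dr}. For a Casimir space $(V,t)$, define operators on $V^{\otimes n}[[\hbar]]$ by
$$\Phi_i=\Phi\Big(\hbar\sum_{j<i}t_{ji},\ \hbar t_{i,i+1}\Big),\qquad \sigma_i=\Phi_i^{-1}P_{i,i+1}\Phi_i,$$
$$\mathcal R_i=\Phi_i^{-1}P_{i,i+1}e^{\hbar t_{i,i+1}/2}\Phi_i .$$
The $\mathcal R_i$ satisfy the braid relations, and the $\sigma_i$ are the normalized braidings. The braided symmetric algebra has the components
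$$S_\sigma(V)_n=V^{\otimes n}((\hbar))\Big/\sum_i\operatorname{Im}(1-\sigma_i).$$
For semisimple Lie algebras it corresponds to the algebra of \cite{BZ} under Drinfeld's equivalence \cite{Dr}. Whenever $t$ is the symmetric part of a classical $r$-matrix, the twist of \cite{EK,Ge} turns it into an ordinary quadratic algebra. Specializing at $\hbar=0$ gives $\dim S_\sigma(V)_n\le\dim S^nV$. Flatness means equality for all $n$.

\begin{theorem}\label{th:flat}
Let $(V,t)$ be a Casimir space.

\noindent(a) If $V$ is flat, then $V$ is Poisson.

\noindent(b) If $t$ is scalar on $S^2V$ or on $\Lambda^2V$, then $V$ is flat.
\end{theorem}

\begin{proof}
(a) Flatness in degree three says that $\ker(1+\sigma_1)\cap\ker(1+\sigma_2)$ has dimension $\dim\Lambda^3V$. So each $w\in\Lambda^3V$ lifts to an element $w_\hbar=w+O(\hbar)$ of this intersection. Then $\pi_+w_\hbar=0=\pi_+\Phi_2w_\hbar$. The coefficient of $\hbar^2$ in $\pi_+(\Phi_2-1)w_\hbar=0$ gives $\cc w=\pi_+\cc w=0$.

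(b) Adding a scalar to $t$ does not change $\Phi_i$, so we may assume that the scalar is zero. It suffices to find an operator that kills every $\operatorname{Im}(1-\sigma_i)$ and reduces modulo $\hbar$ to the symmetrizer $\Sigma=\sum_{w\in\mathfrak S_n}w$.

If $t(S^2V)=0$, then $\Sigma t_{ij}=0$. Hence $\Sigma\Phi_i^{\pm1}=\Sigma$ and $\Sigma\sigma_i=\Sigma$, so $\Sigma$ itself works. This is the argument used for coisotropic stabilizers in \cite{LS}.

If $t(\Lambda^2V)=0$, then $(1+\mathcal R_i)(1-\sigma_i)=0$. The braided symmetrizer $\sum_{w\in\mathfrak S_n}\mathcal R_w$ has $1+\mathcal R_i$ as a right factor for every $i$, so it works.
\end{proof}

\section{Flat Modules as Abelian Radicals}\label{se:rad}

\subsection{Simple Lie Superalgebras}
We use Kac's classification of finite-dimensional simple Lie superalgebras and of their derivations \cite{K1}. For invariant forms and double extensions see also \cite{BKLS}. The facts needed are the following.

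\smallskip\noindent(S1) The simple quadratic Lie superalgebras are the simple Lie algebras, the basic classical Lie superalgebras, and $H(2k)=\{f\in\A_k:\int f=0\}/\CC$ for $k\ge2$. Here $H(4)\cong psl(2|2)$. The form is unique up to a scalar. Each has a triangular decomposition with purely even abelian Cartan subalgebra. All are contragredient except $psl(n|n)$ and $H(2k)$.

\smallskip\noindent(S2) Among them, only $psl(n|n)$ and $H(2k)$ have even outer derivations. Modulo inner ones, the even derivations preserving the form make up a line. It is induced by $gl(n|n)$ or by $\ad\delta$, respectively. The exception is $psl(2|2)$, where they form a copy of $sl_2$, realized by the derivations vanishing on the even part. Its nonzero elements are, up to conjugation and scaling, the semisimple one induced by $gl(2|2)$ and the nilpotent one $\ad\delta$. Consequently, the double extension by an even outer derivation is $gl(n|n)$ or $po(2k)$. The double extension by an inner derivation only adds a central orthogonal summand $\CC^2$.

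\smallskip\noindent(S3) For a classical simple Lie superalgebra other than $psl(2|2)$, the odd part is a completely reducible, multiplicity-free module over the even part. The nonclassical simple Lie superalgebras are among $W(m)$, $S(m)$, $\tilde S(m)$ with $m\ge3$, and $H(m)$ with $m\ge5$. The derivations of the first three lie in $W(m)$. Those of $H(m)$ are spanned by the Hamiltonian vector fields and the Euler field.

\begin{lemma}\label{le:der}
Let $\chi$ be an even derivation of a finite-dimensional simple Lie superalgebra $\fs$ with $\chi(\fs_{\bar0})=0$. Then $\chi$ is semisimple, or $(\fs,\CC\chi)\cong(H(2k),\CC\ad\delta)$ with $k\ge2$.
\end{lemma}

\begin{proof}
The derivation $\chi$ commutes with $\fs_{\bar0}$. For classical $\fs$ the claim follows from (S2), (S3) and Schur's lemma. For $m\ge3$, the $sl_m$-invariants in $W(m)$ are the multiples of the Euler field, which is semisimple. For $H(m)$ with $m\ge5$, the $so(m)$-invariant derivations are spanned by the Euler field and the Hamiltonian field of the top monomial. Only multiples of the latter kill the quartic polynomials, and it is even only for even $m$.
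\end{proof}

\subsection{Short Gradings}

\begin{proposition}\label{pr:list}
Conditions (d), (e) and (f) of Theorem \ref{th:main} are equivalent.
\end{proposition}

\begin{proof}
Assume (d). After an equivalence, $tP=Pt=t$. Put $\GG=V^*\oplus\gg_t\oplus V$, with $[u,\xi]=D(u,\xi)$ and with $V$ and $V^*$ abelian. The only Jacobi identities not implied by equivariance are
$$D(u,\xi)w=D(w,\xi)u,\qquad D(u,\xi)\eta=D(u,\eta)\xi,$$
and these say $tP=t=Pt$. The form of $\gg_t$ and the pairing of $V$ with $V^*$ make $\GG$ quadratic. Since $V$ and $V^*$ are faithful and simple and $D$ is onto, $\GG$ has no proper nonzero $\ZZ$-graded ideal. Lemma \ref{le:borel}, applied with the grading derivation, shows that $\GG$ is simple. This gives (e).

Assume (e). Conjugate the grading derivation into the standard maximal torus of the group of form-preserving automorphisms. Every root must take one of the values $0,\pm1$ on it. We go through (S1).

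For $sl(W)$ and $psl(W)$ there are exactly two eigenvalues on $W$, which gives (i).

For $osp(W)\cong\Lambda^2W$, including $so$ and $sp$, let $W_e$ be the top eigenspace in $W$. If $\Lambda^2W_e\ne0$, the eigenvalues are $\pm\frac12$, which gives (ii). Otherwise $W_e=\CC^{1|0}$ and the eigenvalues are $0,\pm1$, which gives (iii).

Among the exceptional Lie algebras only $E_6$ and $E_7$ have such gradings, and they give (iv).

The roots of $D(2,1;\alpha)$ are $\pm2\epsilon_i$ and $\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3$. So two of the $\epsilon_i$ equal $\pm\frac12$ and the third is $0$. As $\alpha$ varies, this gives the family (v).

The odd roots of $F(4)$ are $\frac12(\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3\pm\gamma)$, and the even ones are $\pm\gamma$ and those of $so(7)$. Up to the Weyl group, $(\epsilon_1,\epsilon_2,\epsilon_3,\gamma)=(1,0,0,1)$, which gives (vi).

For $G(3)$ the grading vanishes on $G_2$ and on the odd root whose double is a root, so it is trivial.

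The roots of $H(2k+2)$, $k\ge2$, are the nonzero vectors in $\{0,\pm1\}^{k+1}$. So the grading is conjugate to the one given by $h=p_{k+1}q_{k+1}$. The Casimir element of $\GG_0$ acts on $\GG_1=p_{k+1}\A_k$ as $\sum(e_i\otimes he^i+he_i\otimes e^i)$, that is, as $\theta$. This gives (vii).

Finally, each entry of (f) is the degree one part of a quadratic $\GG_{-1}\oplus\GG_0\oplus\GG_1$. Since $[\GG_1,\GG_1]=0$, the Jacobi identity gives $tP=t$. So (f) implies (d).
\end{proof}

\section{Proof of Theorems \ref{th:main} and \ref{th:infinite}}\label{se:proof}

By Lemma \ref{le:basic}, Theorem \ref{th:flat} and Proposition \ref{pr:list}, Theorem \ref{th:main} reduces to the following statement. We prove it in Sections \ref{se:contra}--\ref{se:ab}.

\begin{theorem}\label{th:scalar}
If an irreducible Casimir space $(V,t)$ satisfies $(J_+)$ or $(J_-)$, then $t$ is scalar on $S^2V$ or on $\Lambda^2V$.
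\end{theorem}

\subsection{The Contragredient Case}\label{se:contra}
Let $\gg$ be a contragredient Lie superalgebra with symmetric Cartan matrix, possibly infinite-dimensional. It has an even finite-dimensional Cartan subalgebra $\hh$, linearly independent simple roots $\alpha_i$, generators $e_i,f_i$, and the usual invariant form. The operators $t_{ij}$ act on tensor powers of $V=L(\lambda)$ by finite sums. Lemma \ref{le:basic} applies, with $V^*$ the restricted dual.

\begin{proposition}\label{pr:contra}
If $V=L(\lambda)$ satisfies $(J_+)$ or $(J_-)$, then $t$ is scalar on $S^2V$ or on $\Lambda^2V$.
\end{proposition}

\begin{proof}
The Chevalley automorphism preserves the form and twists $V$ into $V^*$. So both conditions hold, and so does \eqref{eq:cyclic}. We may assume that $\dim V>1$ and that the highest weight vector $v$ is even. Adjoining an orthogonal central line to $\gg$ shifts $t$ by a scalar, so we may also assume $(\lambda,\lambda)=0$. Then $t(v\otimes v)=0$, and invariance of $t$ gives
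\begin{equation}\label{eq:tangent}
(1+P)\,t(v\otimes w)=0\qquad\text{for }w\in\CC v+\gg v .
\end{equation}
Let $\xi\in V^*$ be the weight vector dual to $v$. The element $h=D(v,\xi)\in\hh$ is dual to $\lambda$, and $hv=0$.

Put $S=\{i:(\lambda,\alpha_i)\ne0\}$. Grade $\gg$ by $\deg f_i=-\deg e_i=1$ for $i\in S$, with the other generators in degree zero. Let $\uu$, $\fl$, $\uu^-$ be the parts of negative, zero and positive degree. Then $h$ is central in $\fl$, and $V=\bigoplus_{j\ge0}V_j$ with $V_0=\CC v$. Put
$$T=\uu^-v,\qquad K=\{z\in V_{>0}:D(z,\xi)=0\},\qquad Mw=D(w,\xi)v .$$

\emph{Step 1: the structure of $V$.} The space $\mm=D(v,V^*)\subset\CC h+\uu$ contains $h$ and is stable under $\fl+\uu$. So $\mm$ and $[\mm,\mm]$ both contain the $e_i$ with $i\in S$. These generate $\uu$ as an $(\fl+\uu)$-module. Hence $\mm=\CC h+\uu$ and $[\mm,\mm]=\uu$. In the same way $D(V,\xi)=\CC h+\uu^-$, with derived algebra $\uu^-$. Now \eqref{eq:cyclic}, first with both $u$ and $v$ the highest weight vector and then with $\eta=\xi$, gives
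\begin{equation}\label{eq:small}
\uu V\subset\CC v+T,\qquad\uu^-K=0 .
\end{equation}

An element of $\uu^-$ that kills $v$ is orthogonal to $\mm\supset\uu$, hence zero. So $M$ maps $V_{>0}$ onto $T$, preserves weights, and has kernel $K$ there. For $x\in\uu^-$ we have $x\xi=0$, so $D(xv,\xi)=[x,h]$. Therefore $M=-h$ on $T$.

If $K=0$, comparing dimensions of weight spaces gives $V=\CC v\oplus T$. Since $v\otimes V$ generates $V\otimes V$, equation \eqref{eq:tangent} gives $t(S^2V)=0$, and we are done.

Let $K\ne0$. Any nonzero $\fl$-submodule $K'\subset K\cap V_d$ satisfies $V=U(\uu)K'$, by \eqref{eq:small}. So $K'=V_d$, and this is the last nonzero component of $V$. Hence $K=V_d$ is a simple $\fl$-module, and $h$ acts on it by a scalar $\nu$. By \eqref{eq:small}, $V_{>0}=T+K$. Thus $M$ is surjective on $T$, hence bijective. It follows that $h$ is invertible on $T$ and that
\begin{equation}\label{eq:three}
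V=\CC v\oplus T\oplus K,\qquad T=V_1\oplus\dots\oplus V_{d-1}.
\end{equation}
Moreover $v\otimes K$ generates $V\otimes V$, because $U(\uu)(v\otimes K)=v\otimes V$.

\emph{Step 2: two symmetries.} Fix $z\in K$. By \eqref{eq:three},
$$t(v\otimes z)=\nu\,v\otimes z+\tau,\qquad\tau\in T\otimes T,\qquad(h^{(1)}+h^{(2)})\tau=\nu\tau .$$
By \eqref{eq:D}, contracting $\cc(v\otimes v\otimes z)$ with $\xi$ in the first, second or third factor gives $h^{(1)}\tau$, $-h^{(1)}\tau$ or $0$, respectively. Since $\pi_-\cc=0$, the tensor $h^{(1)}\tau$ is symmetric.

Next put $s=(1+P)t(v\otimes z)$. It is killed by $\uu$, by \eqref{eq:tangent} and \eqref{eq:small}. Hence $(t_{12}+t_{13})(v\otimes s)=\nu\,v\otimes s$. Contracting with $\xi$ in the second factor gives
$$M^{(1)}s+\nu\,t(v\otimes z)=\nu^2v\otimes z .$$
As $M$ kills $v$ and $z$, this reads $h^{(1)}(1+P)\tau=\nu\tau$. Therefore $h^{(2)}\tau=h^{(1)}P\tau=Ph^{(2)}\tau$, so $h^{(2)}\tau$ is symmetric as well. Adding the two, we find that $\nu\tau$ is symmetric.

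\emph{Step 3: conclusion.} If $\nu\ne0$, then $(1-P)(t-\nu)$ kills $v\otimes K$, so $t=\nu$ on $\Lambda^2V$. If $\nu=0$, then $h^{(1)}(1+P)\tau=0$. Since $h$ is invertible on $T$, the operator $(1+P)t$ kills $v\otimes K$. So $t=0$ on $S^2V$.
\end{proof}

\subsection{The Case of $\gg=po(2k)$}

\begin{proposition}\label{pr:po}
Let $k\ge2$. No simple $po(2k)$-module $V$ with $1<\dim V<\infty$ satisfies $(J_+)$ or $(J_-)$.
\end{proposition}

\begin{proof}
The Cartan subalgebra consists of the polynomials in the $h_j=p_jq_j$. It is even and abelian, so $V$ is determined by its highest weight and the parity of the highest weight vector. Let $\phi$ be the algebra automorphism $p_j\mapsto q_j$, $q_j\mapsto-p_j$. Then $-\phi$ is a form-preserving automorphism of $\gg=po(2k)$, equal to $-1$ on the Cartan subalgebra. It twists $V$ into $V^*$. So either condition implies \eqref{eq:cyclic}, which we now assume.

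An ideal of $\gg$ not contained in $\CC1$ contains the linear functions, hence $[\gg,\gg]$. So the annihilator of $V$ lies in $\CC1$. The elements $\pm h_j$ are conjugate in $so(2k)\subset\gg$. Let $\pm e$, with $e>0$, be their extreme eigenvalues on $V$. Let $V_\pm$ be the corresponding eigenspaces of $h=h_1$.

The odd elements $p_2,hp_2,q_2,hq_2$ act on $V_+$ with Clifford relations. The first two and the last two span isotropic planes. They are paired by the matrix $\left(\begin{smallmatrix}*&e\\e&0\end{smallmatrix}\right)$, which is invertible. So the Clifford algebra is simple, and the composite of $p_2$ and $hp_2$ is nonzero on $V_+$. It shifts the eigenvalue of $h_2$ by $2$. Hence $e\ge1$.

The eigenvalues of $\ad h$ are $0,\pm1$, so $D(V_\pm,V_\mp^*)=0$. Put $I_\pm=D(V_\pm,V_\pm^*)$. By \eqref{eq:cyclic}, $[I_+,I_-]$ annihilates $V$.

On the other hand, the $I_\pm$ are ideals of the centralizer $\gg_0=\A_{k-1}\oplus h\A_{k-1}$ of $h$, where $\A_{k-1}$ is generated by $p_2,\dots,q_k$. Neither is orthogonal to $h$, since $e\ne0$. Their images in $\gg_0/h\A_{k-1}=po(2k-2)$ thus contain an element of nonzero integral and are stable under all partial derivatives. So both images are everything. The image of $[I_+,I_-]$ then contains $p_2$, contradicting $[I_+,I_-]\subset\CC1$.
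\end{proof}

\subsection{Algebras without Nonscalar Abelian Ideals}
Let $(V,t)$ be as in Theorem \ref{th:scalar}, with $\dim V>1$, and put $\gg=\gg_t$. Replacing $t$ by $t+1$ if necessary, we assume here and in Section \ref{se:ab} that $\gg$ contains the identity operator $1$.

Suppose first that $\CC1$ is the only nonzero abelian ideal of $\gg$. The ideal $\kk=1^\perp$ satisfies $\gg=\kk\oplus\CC d$ with $d$ even, and $\bar\kk=\kk/(\kk\cap\CC1)$ is quadratic. Isotropic ideals of $\gg$ are abelian, so $\bar\kk$ has no nonzero isotropic $\gg$-submodule. It is therefore an orthogonal sum of simple $\gg$-modules $\fs_i$. By Lemma \ref{le:borel} each $\fs_i$ is a simple Lie superalgebra or a line. A nondegenerate line is even and its preimage would be a nonscalar abelian ideal. So every $\fs_i$ is simple.

The preimages $\kk_i\subset\kk$ of the $\fs_i$ are mutually orthogonal ideals, so they commute. By (S1), a finite-dimensional simple $\kk_i$-module has a one-dimensional highest weight space, hence only scalar endomorphisms. By Lemma \ref{le:borel}, $V$ is simple over $\kk$. Thus $V=\bigotimes V_i$, where $\kk_i$ generates $\End V_i$ and $\dim V_i>1$.

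If $(1,1)\ne0$, then $t=\sum t_i+\mathrm{const}$, where $t_i$ is the Casimir element of $\kk_i=\fs_i$. If $(1,1)=0$, choose $d$ with $(d,1)=1$ and $(d,d)=0$. Since $d$ normalizes each $\End V_i$, we have $d=\sum d_i$ with $d_i\in\End V_i$. The double extension $\kk_i+\CC d$ of $\fs_i$ acts on $V_i$ through $d\mapsto d_i$, and $t$ is the sum of the resulting Casimir operators $t_i$.

By (S1) and (S2), each $(V_i,t_i)$ comes, up to an additive constant, from a simple module over a contragredient algebra, $po(2k)$, $psl(n|n)$ or $H(2k)$. In the last two cases the standard outer derivation kills the Cartan subalgebra and preserves the root spaces. Twisting by its exponentials preserves the highest weight of $V_i$. So it induces a derivation of $\End V_i$, which is inner. Hence $V_i$ extends to $gl(n|n)$ or $po(2k)$, with the center acting by zero and with the same $t_i$.

Propositions \ref{pr:tensor}(a) and \ref{pr:po} exclude $po(2k)$. So, up to a constant, $(V,t)$ comes from a simple highest weight module over a product of contragredient algebras. Proposition \ref{pr:contra} now applies.

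\subsection{Algebras with a Nonscalar Abelian Ideal}\label{se:ab}
In the remaining case, let $I$ be minimal among the abelian ideals of $\gg$ that properly contain $\CC1$. We first realize $V$ as a coinduced module, in the manner of Blattner \cite{Bl}.

Let $R\subset\End V$ be the supercommutative algebra generated by $I$. Then $\gg$ acts on $R$ by derivations. Idempotents of $R$ are killed by derivations, so they are scalars. Thus $R$ is local, with nilpotent maximal ideal $\mm$ and character $\chi:R\to\CC$. If $J\subset\mm$ is a $\gg$-stable ideal, then $JV$ is a proper submodule, so $J=0$.

The stabilizer of $\mm$ is $\gg_\chi=\{x\in\gg:\chi([x,I])=0\}$. It contains $\gg_{\bar0}$, because even derivations exponentiate to automorphisms. Let $n\ge1$ be its codimension. Put $W=V/\mm V$, and let $\Coind$ denote coinduction from $\gg_\chi$ to $\gg$. By the PBW theorem, $\Coind\CC$ is a Grassmann algebra on $n$ generators, and $\Coind W$ is a free module over it with fibre $W$.

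The natural maps $R\to\Coind\CC$ and $V\to\Coind W$ respect the products. They are injective, since their kernels are proper and $\gg$-stable. The first is onto because $I$ maps onto the cotangent space $(\gg/\gg_\chi)^*$. The second is then onto by Nakayama's lemma. Hence
$$R=\Lambda[\psi_1,\dots,\psi_n],\qquad V=R\otimes W .$$

For $f\in I$, the tensor $[t,f^{(1)}]=-[t,f^{(2)}]$ lies in $(I\otimes\gg)\cap(\gg\otimes I)=I\otimes I$. So $\vartheta=\ad t$ is a derivation of $R\otimes R$, and
$$t=\vartheta+F,\qquad\text{where $F$ is $R\otimes R$-linear.}$$
The action of $\gg$ on $I$ factors through $\fa=\gg/I^\perp\cong I^*$. Under this identification,
\begin{equation}\label{eq:symbol}
(1\otimes x)\,\vartheta(f^{(1)})=[x,f]=-(x\otimes1)\,\vartheta(f^{(1)})\qquad(x\in\fa,\ f\in I).
\end{equation}

Regard $\chi|_I$ as an even element of $\fa$. Its centralizer is the image of $\gg_\chi$. So $\ad\chi$ has rank $n$ and kills $\fa_{\bar0}$. We have $\fa=\fa'\oplus\CC\chi$, where the ideal $\fa'=1^\perp/I^\perp$ is dual to the simple module $I/\CC1$. By Lemma \ref{le:borel}, $\fa'$ is a simple Lie superalgebra or a line. Lemma \ref{le:der} leaves two cases.

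\subsubsection{The Hamiltonian case}
Suppose that $\ad\chi$ is not semisimple. After rescaling $t$ we have $\fa=po(2k)/\CC$ and $\chi=\delta$, with $k\ge2$. Then $I=\fa^*$ is the module $\{f\in\A_k:\int f=0\}$, and $\chi(f)$ is the constant term of $f$. The algebra $\A_k$ is generated by this module and has no proper nonzero $\gg$-stable ideal. So it too maps isomorphically onto $\Coind\CC$, and $R=\A_k$. By \eqref{eq:symbol}, $\vartheta$ and $\theta$ agree on generators. Proposition \ref{pr:ham} gives $\dim W=1$ and $t=\theta+\mathrm{const}$, as required.

\subsubsection{The semisimple case}
Suppose that $\ad\chi$ is semisimple. We may choose the generators $\psi_j$ in $I$, with $[\chi,\psi_j]=b_j\psi_j$ and $b_j\ne0$. By \eqref{eq:symbol},
$$\vartheta(\psi_j^{(1)})\equiv b_j(\psi_j^{(1)}-\psi_j^{(2)})\pmod{\mm\otimes\mm}.$$
On $\Lambda[\psi]^{\otimes2}$ one has $(\psi^{(1)}-\psi^{(2)})(\partial_\psi^{(1)}-\partial_\psi^{(2)})=1-P$. Grade $V$ by the degree in the $\psi_j$. Then $t$ has no components of negative degree, and its component of degree zero is
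$$t_0=\sum_jb_j(1-P_j)+F_0 .$$
Here $P_j$ is the flip of $\Lambda[\psi_j]^{\otimes2}$ and $F_0\in\End(W\otimes W)$. Taking components of degree zero in the defining identities shows that $(V,t_0)$ is a Casimir space satisfying the same condition $(J_\eps)$ as $(V,t)$.

Write $V=V'\otimes V''$ with $V'=\Lambda[\psi_1]$, and $t_0=b(1-P')+t''$ with $b=b_1$. If $n\ge3$, Proposition \ref{pr:tensor}(b) shows that the support of $t''$ contains $sl(V'')$, and in particular $\psi_2\psi_3$. This is impossible, since the support consists of sums of operators on single tensor factors. So $n\le2$ and $\dim\fa'=\dim I-1\le3$. A simple Lie superalgebra with nonzero odd part has dimension at least $5$. Hence $\fa'$ is a line and $n=1$.

If $\dim W=1$, then $F$ is an even symmetric element of $R\otimes R$, hence a scalar, and we are done. Let $\dim W\ge2$. By Proposition \ref{pr:tensor}(b), after changing the parity of $W$ if necessary and subtracting a scalar,
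$$t_0=b(P''-P').$$
This operator vanishes on
$$S^2V=(S^2V'\otimes S^2W)\oplus(\Lambda^2V'\otimes\Lambda^2W).$$

We claim that $t^+=0$. If not, let $s$ be the lowest nonzero homogeneous component of $t^+$. It has positive degree, so it is nilpotent. The lowest component of $[t^+_{12},t_{13}+t_{23}]=0$ shows that $s$ commutes with the support of $t_0$. That support contains $sl(V')$ and $sl(W)$.

The two summands of $S^2V$ are simple over $sl(V')\times sl(W)$, so they must be isomorphic. If $W$ contained a purely even or purely odd plane, the three-dimensional module of the corresponding $sl_2$ would occur in exactly one summand. Therefore $W=\CC^{1|1}$.

We may now identify $V$ with $\A_1$, taking $p_1=\psi_1$. Then
$$\Delta=\pm(p_1^{(1)}-p_1^{(2)})(q_1^{(1)}-q_1^{(2)}),\qquad t_0=\pm b\,\theta .$$
The commutant of $sl(V')\times sl(W)$ on $S^2V$ is a graded $2\times2$ matrix algebra whose diagonal has degree zero. So its part of positive degree has dimension at most one. Multiplication by $\Delta$ lies in that part and kills $\Lambda^2V$. Hence $s=\mu\Delta$ with $\mu\ne0$.

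The right side of \eqref{eq:bilinear} is bilinear in $t^+$ and $t^-$, whose lowest components are $s$ and $t_0$. So the Casimir space $(\A_1,\pm b\,\theta+\mu\Delta)$ satisfies $(J_\eps)$. This contradicts Proposition \ref{pr:ham}(a), and the claim follows.

This completes the proof of Theorem \ref{th:scalar}, and hence of Theorem \ref{th:main}.\qed

\subsection{Proof of Theorem \ref{th:infinite}}
(a) The elements of $\gg$ acting with finite rank form an ideal $J$. If $J\ne0$, then $V=JV$ is finite-dimensional. Suppose $J=0$. By $(J_-)$ and \eqref{eq:D}, the element
$$[D(u,\xi),D(v,\eta)]-[D(v,\xi),D(u,\eta)]$$
maps $V$ into $\gg u+\gg v$, so it is zero. Thus $\cc=\cc P_{12}$, and by conjugation $\cc=\cc P_{23}$. So $[D(u,\xi),D(v,\eta)]$ maps $V$ into $\gg v$, and it is zero too. As $V$ is faithful, $D$ is onto. Hence $\gg$ is abelian and $\dim V=1$.

(b) We keep the notation and normalizations of the proof of Proposition \ref{pr:contra}, and use induction on the number of simple roots. We have $V_1=\sum_{i\in S}U(\fl)f_iv$. Each summand is a simple highest weight $\fl$-module, because any lower $\fl$-singular vector in it would be $\gg$-singular. By Lemma \ref{le:basic}(d) and induction, $V_1$ is finite-dimensional. So is the degree one part $\uu^-_1\cong V_1$ of $\uu^-$, and so is each $V_j=(\uu^-_1)^jv$.

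It remains to bound $j$. If $K\ne0$, this is \eqref{eq:three}. So let $K=0$. Then $x\mapsto xv$ is a bijection $\uu^-\to V_{>0}$, and $t(S^2V)=0$.

Fix $i\in S$, and let $\fl_i$ be generated by $\hh,e_i,f_i$. For a simple highest weight Poisson $\fl_i$-module, the decomposition $\CC v\oplus T\oplus K$ shows that the dimension is at most $4$. So $\alpha_i$ is not both even and isotropic, since $U(\fl_i)v$ would then be a Fock module. Two cases remain.

Suppose $(\alpha_i,\alpha_i)\ne0$. Then $\fl_i$ is $sl_2$ or $osp(1|2)$ plus a center. For a coset $C$ of $\ZZ\alpha_i$ in the root lattice, let $V_C$ and $\gg_C$ be the sums of the weight spaces with weights in $\lambda+C$ and $C$. By Lemma \ref{le:basic}(d), the simple $\fl_i$-subquotients of $V_C$ have dimension at most $4$. So $V_C$ has at most four weights, and they form an unbroken string. In particular $V_{\ZZ\alpha_i}\subset V_0+\dots+V_3$.

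Let $C\ne\ZZ\alpha_i$ and $V_C\ne0$. All roots in $C$ are negative, and at most one of them belongs to $\fl$. If none did, $x\mapsto xv$ would be a bijection $\gg_C\to V_C$. The element of $\hh$ dual to $\alpha_i$ has trace zero on both spaces, yet these traces would differ by $(\lambda,\alpha_i)\dim V_C\ne0$. So the unbroken string of roots in $C$ starts in $\fl$, and $V_C\subset V_1+\dots+V_4$. Hence $V_j=0$ for $j>4$.

Suppose finally that $\alpha_i$ is odd and isotropic. The odd reflection at $\alpha_i$ \cite{Se} gives a contragredient presentation of $\gg$ with the same number of simple roots. For it, the odd vector $f_iv$ is the highest weight vector. Apply the above to this presentation and to the parity change of $V$. If the new $K$ is nonzero, we are done. Otherwise $t$ is scalar on $\Lambda^2V$ as well, so $t=\beta(1-P)$. Then $h$ acts on all of $V_{>0}$ by $\beta=-(\lambda,\alpha_i)\ne0$. It also acts on $V_j=(\uu_1^-)^jv$ by $j\beta$. Hence $V=V_0\oplus V_1$.

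So $V$ is finite-dimensional. The support of $t$ is the image of $D(V,V^*)$ in $\End V$, so it contains the images of $\uu$ and $\uu^-$. Since $V^{\uu}=\CC v$ and $U(\uu^-)v=V$, the Casimir space $(V,t)$ is irreducible. Theorem \ref{th:main} therefore applies to it.\qed

\section{Examples and Open Questions}\label{se:open}

Neither faithfulness nor simplicity can be dropped from Theorem \ref{th:main}.

\begin{example}\rm
Give $gl_2\otimes\A_1$ the form $\int\operatorname{tr}$, and let $\gg$ be its double extension by the two odd derivations $\partial_{p_1},\partial_{q_1}$. Then $V=\CC^2\otimes\A_1$ is a simple $\gg$-module, on which the two odd central elements act by zero. Here $t=P\Delta$, which is nonzero and nilpotent on both squares. So (d) fails. However, $t+\Delta$ defines the same $\cc$ and kills $\Lambda^2V$. So $V$ is Poisson.
\end{example}

\begin{example}\rm
Let $\gg=\CC^3\oplus\Lambda^2\CC^3$ be the free two-step nilpotent Lie algebra, with the form given by the wedge product. It acts faithfully on $V=\Lambda\CC^3/\Lambda^3\CC^3$ by left multiplication. The element $\cc$ spans the exterior cube of the center. It does not kill $1\otimes1\otimes1$, but it kills every other tensor product of three monomials. So $V$ is Poisson and $V^*$ is not.
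\end{example}

We have not settled the following two questions.

\begin{problem}
Classify the simple Poisson modules over quadratic Lie superalgebras whose Casimir space is reducible.
\end{problem}

\begin{problem}
Is every finite-dimensional Poisson module over a quadratic Lie superalgebra flat?
\end{problem}

\end{document}
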